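\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage[left=3cm, marginratio=1:1]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\SL}{{\rm SL}}
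\newcommand{\supp}{{\rm supp}}

\begin{document}

\title[Smooth symmetry on complex surfaces]{On smooth symmetry and rigidity for automorphisms of complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a compact K\"ahler surface with positive entropy and smooth centralizer $\cZ^\infty(f)$. We prove that
\[
f\text{ has no rotation domain}\iff\cZ^\infty(f)\text{ is a finite-dimensional Lie group}.
\]
On a K3 surface, these conditions hold exactly when the Fatou set is empty, and then every smooth symmetry of $f$ is holomorphic or anti-holomorphic. This answers, for surface automorphisms of positive entropy, a question of Damjanovi\'c, Wilkinson, Wu and Xu.

We also show that the smooth conjugacy class of $f$ determines the surface. If two automorphisms of positive entropy on projective surfaces other than tori are smoothly conjugate, then up to complex conjugation they are birationally conjugate, and biholomorphically so if they are minimal. No hyperbolicity or genericity is assumed.
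\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the following question: {\em How many smooth symmetries can a holomorphic dynamical system have?} The symmetries of a diffeomorphism $f$ of a closed manifold $X$ form its {\em smooth centralizer}
\[
\cZ^\infty(f):=\{h\in\Diff^\infty(X):h\circ f=f\circ h\},
\]
which carries the $C^\infty$ topology. When $X$ is complex and $f$ is holomorphic, it contains the subgroup $\cZ^{\pm}(f)$ of holomorphic and anti-holomorphic symmetries. That subgroup is controlled by algebraic geometry. For example, Blanc and Cantat \cite{BC} showed that an automorphism of a projective surface with positive entropy generates a subgroup of finite index in its birational centralizer. Their methods do not apply to diffeomorphisms that ignore the complex structure.

Damjanovi\'c, Wilkinson, Wu and Xu \cite{DWWX1,DWWX2} proved that an affine map of a compact homogeneous space is ergodic exactly when its smooth centralizer is a Lie group. They obtained the same equivalence for Kummer-type automorphisms of K3 surfaces, whose smooth symmetries in the ergodic case are holomorphic or anti-holomorphic \cite[Theorem 1.4]{DWWX2}. Their argument, like the related work of Zhang \cite{Zhang}, takes place on a torus, where the derivative is a constant matrix. They then asked, for other projective varieties and in particular for non-Kummer K3 surfaces, which dynamical conditions make the smooth centralizer a Lie group, and when its elements have to be holomorphic.

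Outside the Kummer examples there is no linear model, and the measure of maximal entropy is singular with respect to volume \cite{CDup,FT}. The Fatou set need not be empty: McMullen \cite{Mc02} found Siegel discs on non-projective K3 surfaces, and Cao \cite{Cao} has recently found Herman rings on projective ones. We show that such rotation domains are the only source of large centralizers.

The same methods apply to conjugacies between different systems. For polynomial automorphisms of $\CC^2$, the problem of promoting a real conjugacy to a complex one goes back to Friedland and Milnor \cite{FM}. Cantat and Dujardin \cite{CDuj} solved it for real-analytic conjugacies under an additional hypothesis. On compact surfaces we treat smooth conjugacies, with no condition on the dynamics beyond positive entropy.

\subsection{Main results on rotation domains and smooth conjugacies}

Throughout, $X$ and $Y$ are connected compact K\"ahler surfaces, and $f\in\Aut(X)$ and $g\in\Aut(Y)$ have positive topological entropy. By a theorem of Cantat (see \cite{Ca14}), such a surface is rational, or is a torus, a K3 surface or an Enriques surface, possibly blown up. A \textsl{smooth conjugacy} is a $C^\infty$ diffeomorphism $h\colon X\to Y$ with $h\circ f=g\circ h$.

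A \textsl{rotation domain} of $f$ is a nonempty connected open set $U$ with the following property: for some $m\ge1$, the sets $U,f(U),\dots,f^{m-1}(U)$ are pairwise disjoint, $f^m(U)=U$, and $f^m|_U$ generates a relatively compact subgroup of $\Aut(U)$.

\begin{maintheorem}\label{T:A}
For every automorphism $f$ of a compact K\"ahler surface with positive entropy,
\[
f\text{ has no rotation domain}\iff\cZ^\infty(f)\text{ is a finite-dimensional Lie group}.
\]
Moreover,
\begin{itemize}
\item when $f$ has no rotation domain, $\cZ^\infty(f)$ is discrete;
\item when $f$ has a rotation domain, there is a continuous injective homomorphism $(C_c^\infty((0,1),\RR),+)\to\cZ^\infty(f)$.
\end{itemize}
\end{maintheorem}

Let $T^+$ and $T^-$ be the Green currents of $f$, recalled in Section \ref{S:prelim}. The \textsl{Julia set} is $J:=\supp(T^+)\cup\supp(T^-)$. We call $f$ \textsl{minimal} if it has no periodic $(-1)$-curve. This can always be arranged by contracting curves, and it is automatic on K3 and Enriques surfaces. We write $\overline Y$ for $Y$ with the opposite complex structure.

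Our second result says that every smooth conjugacy is algebraic on the Julia set.

\begin{maintheorem}\label{T:B}
Suppose that $X$ and $Y$ are projective and that $X$ is not a torus. Let $h\colon X\to Y$ be a smooth conjugacy. After replacing $Y$ by $\overline Y$ if necessary, there is a birational map $\Phi\colon X\dashrightarrow Y$ such that
\[
\Phi\circ f=g\circ\Phi,\qquad\text{and}\qquad \Phi=h\ \text{ at all points of }J\text{ where }\Phi\text{ is defined}.
\]
If $f$ is minimal, then $\Phi$ is an isomorphism, and $\Phi=h$ outside the closure of the union of the rotation domains of $f$.
\end{maintheorem}

In the absence of rotation domains, projectivity is not needed and the conjugacy itself is rigid.

\begin{maintheorem}\label{T:C}
Suppose that $X$ is not a torus and that $f$ is minimal and has no rotation domain. Then every smooth conjugacy $h\colon X\to Y$ is holomorphic or anti-holomorphic. In particular $\cZ^\infty(f)=\cZ^\pm(f)$, and $\langle f\rangle$ has finite index in this group.
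\end{maintheorem}

Tori must be excluded. A hyperbolic matrix in $\SL(2,\ZZ)$ acts on the square of any elliptic curve, and all these actions are conjugate by real-linear maps.

\subsection{Applications to K3, Enriques and rational surfaces}

The \textsl{Fatou set} of $f$ is the largest open set on which $\{f^n:n\in\ZZ\}$ is equicontinuous.

\begin{corollary}\label{C:K3}
Let $f$ be an automorphism of a K3 or Enriques surface with positive entropy. The following are equivalent:
\begin{enumerate}
\item the Fatou set of $f$ is empty;
\item $\cZ^\infty(f)$ is a finite-dimensional Lie group;
\item $\cZ^\infty(f)=\cZ^\pm(f)$;
\item $\langle f\rangle$ has finite index in $\cZ^\infty(f)$.
\end{enumerate}
They hold whenever $f$ is ergodic for the invariant volume, or just topologically transitive.
\end{corollary}

Thus the examples of McMullen and Cao have infinite-dimensional smooth centralizers. On projective surfaces we can locate all the extra symmetries.

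\begin{corollary}\label{C:proj}
Suppose that $X$ is projective and not a torus, and let $\cZ_J(f)$ be the normal subgroup of $\cZ^\infty(f)$ that fixes $J$ pointwise. Then every element of $\cZ_J(f)$ is supported in the closure of the union of the rotation domains, and $\langle f\rangle\cdot\cZ_J(f)$ has finite index in $\cZ^\infty(f)$.
\end{corollary}

For instance, suppose that an automorphism of a rational surface multiplies a nonzero meromorphic $2$-form by a constant $\delta$ with $|\delta|\ne1$. No sequence of iterates $f^{n}$ with $|n|\to\infty$ can converge to the identity on an open set, so there is no rotation domain, and $\cZ^\infty(f)$ is virtually cyclic. Such maps can have attracting fixed points \cite{Mc07}. So, in contrast with the affine case, a Lie centralizer does not require any form of transitivity.

\begin{remark}
We do not know whether Theorem \ref{T:B} has an analogue for non-projective K3 surfaces with rotation domains. We do not treat the Lipschitz symmetries considered in \cite{DWWX2}, or varieties of higher dimension.
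\end{remark}

\subsection{Organization of paper and strategy of proof}

In Section \ref{S:prelim}, we recall the facts about Green currents that we use and fix a saddle point $p$. We also prove a lemma that produces laminations from entire curves. Its proof is the length--area argument of the Gross star theorem \cite{Ne}.

In Section \ref{S:leaves}, we show that a smooth conjugacy is holomorphic, or anti-holomorphic, along the stable and unstable manifolds of $p$. If it is not, these two curves satisfy second-order differential equations, and their closures lift to compact laminations in $\PP(TX)$. We deduce that $f$ is Anosov, and a theorem of Ghys \cite{Gh} then says that $X$ is a torus.

In Section \ref{S:proofA}, we prove Theorem \ref{T:A}. The main point is that a symmetry fixing $J$ is trivial away from the rotation domains. Here we use the Kobayashi hyperbolicity of the complement of $J$ modulo periodic curves, which goes back to Dinh and Sibony \cite{DS}. The infinite-dimensional groups come from \cite[Proposition 3.1]{DWWX2}.

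In Section \ref{S:proofB}, we prove Theorem \ref{T:B}. At that stage $h$ is known to be holomorphic only along curves in $J$, a set that may have empty interior. We do not try to extend it locally. Instead, in the spirit of Siegel's bound on the transcendence degree of fields of meromorphic functions, we count sections of line bundles on the Zariski closure of the graph of $h|_J$. The count combines an energy estimate along $T^\pm$, interpolation on a grid of stable and unstable discs as in Bernstein's theorem on separately holomorphic functions, and the balanced bases of \cite{BLY,Don}.

In Section \ref{S:proofC}, we prove Theorem \ref{T:C} and the corollaries.

\section{Green currents and a saddle point}\label{S:prelim}

\subsection{Known results}

Fix a K\"ahler form $\kappa$ on $X$, and let $\log\lambda>0$ be the entropy of $f$. We use the following four facts; \cite{Ca14} is a general reference.

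\begin{enumerate}
\item[(F1)] (\cite{Ca01,DS}) There are nef classes $\eta^\pm$ with $f^*\eta^\pm=\lambda^{\pm1}\eta^\pm$ and $\eta^+\cdot\eta^-=1$. On their orthogonal complement in $H^{1,1}(X,\RR)$, the intersection form is negative definite. The class $\eta^\pm$ contains a unique positive closed current $T^\pm$. It has H\"older local potentials and satisfies $f^*T^\pm=\lambda^{\pm1}T^\pm$. The probability measure $\mu=T^+\wedge T^-$ is invariant, mixing and hyperbolic, has positive entropy, and gives no mass to curves.

\item[(F2)] (\cite{Ca01,DS}) Let $D$ be a holomorphic disc in $X$ and $\chi\ge0$ a smooth function with compact support in $D$. Then $\lambda^{-n}f^n_*(\chi[D])\to cT^-$, where $c=\int_D\chi\,T^+$. The symmetric statement holds for $f^{-1}$.

\item[(F3)] The periodic irreducible curves are those on which $\eta^++\eta^-$ has degree zero. There are finitely many of them, and each has negative self-intersection and geometric genus at most one \cite{Ca14,DJS}. Let $C$ be their union. The nef and big class $\eta^++\eta^-$ contains a K\"ahler current with analytic singularities exactly along $C$ \cite{CT}. Hence there is an upper semicontinuous function $\varrho\colon X\to[-\infty,\infty)$, smooth outside $J\cup C$, such that for some $\epsilon_0>0$
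\begin{equation}\label{E:rho}
\varrho^{-1}(-\infty)=C,\qquad dd^c\varrho\ge\epsilon_0\kappa-T^+-T^-.
\end{equation}

\item[(F4)] (\cite{Ca01,Du}, following \cite{BLS}) If $X$ is projective, then $T^+$ and $T^-$ are laminar and intersect geometrically. In particular, in some open set there are uniformly laminar currents $S^\pm\le T^\pm$ whose leaves are transverse and for which $S^+\wedge S^-\neq0$.
\end{enumerate}

Since the potentials are continuous, $T^\pm$ restricts to a positive measure without atoms on every holomorphic curve, and these measures vary continuously under uniform convergence of parametrized discs. We put $J^\pm=\supp(T^\pm)$.

\subsection{The saddle point}

By Katok's theorem \cite{Ka} applied to $\mu$, there is a saddle periodic point $p\notin C$ with a transverse homoclinic point. We fix it for the rest of the paper. Passing to an iterate changes none of $T^\pm$, $\mu$, $J$ and $C$, so in arguments involving $p$ we assume that $f(p)=p$.

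Write $W^u,W^s$ for the unstable and stable manifolds of $p$. They are images of injective holomorphic immersions $\psi^u,\psi^s\colon\CC\to X$ that send $0$ to $p$ and conjugate $f$ to linear maps. Both are disjoint from the closed invariant set $C$.

\begin{lemma}\label{L:saddle}
The current $T^-$ vanishes on $W^u$, the current $T^+$ does not, and $\overline{W^u}=J^-$. If $\theta$ is a continuous real $(1,1)$-form near $J^-$ whose restriction to $W^u$ is nonnegative, then $\theta\wedge T^-\ge0$. The symmetric statements hold for $W^s$.
\end{lemma}

\begin{proof}
The map $f$ enlarges each disc $\psi^u(\{|\zeta|<r\})$ and divides its $T^-$-mass by $\lambda$. So this mass is zero. If $T^+$ also vanished on $W^u$, then by \eqref{E:rho} the function $\varrho\circ\psi^u$ would be strictly subharmonic and bounded above on $\CC$, which is impossible. By (F2), $T^-$ is therefore a limit of positive currents carried by discs in $W^u$. This gives the statement about $\theta$, and $J^-\subseteq\overline{W^u}$.

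Let $D$ be a small disc transverse to $W^u$. By the inclination lemma, the discs $f^{-n}(D)$ contain discs converging to any given compact disc of $W^s$. As $T^-$ is nonzero on $W^s$, it is nonzero on $D$. Hence $W^u\subseteq J^-$.
\end{proof}

\subsection{Entire curves tangent to a line field}

\begin{lemma}\label{L:plaque}
Let $\psi\colon\CC\to M$ be a holomorphic immersion into a complex $n$-manifold, and let $\Lambda$ be the closure of its image. Let $(z,w)\in\CC\times\CC^{n-1}$ be holomorphic coordinates near a point $y\in\Lambda$. Suppose that in this chart $\psi$ satisfies $dw=e(z,w)\,dz$, where $e$ is a smooth function.

Then there is $r>0$ such that every $(z_0,w_0)\in\Lambda$ close to $y$ lies on a unique holomorphic graph $\{w=\sigma(z),\ |z-z_0|<r\}$ with $\sigma'=e(z,\sigma)$. This graph is contained in $\Lambda$ and depends smoothly on $(z_0,w_0)$.
\end{lemma}

\begin{proof}
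Define $\sigma$ on $D=\{|z-z_0|<r\}$ by solving $dw=e\,dz$ along the rays issuing from $z_0$. For small $r$, this is a smooth function of $(z,z_0,w_0)$, and it is the only possible solution. By continuity we may assume that $(z_0,w_0)=\psi(\zeta_0)$.

Continue the local inverse $\zeta(z)$ of $z\circ\psi$ along each ray as far as possible. This gives an injective holomorphic function $\zeta$ on a star-shaped open set $S\subseteq D$, with $\psi(\zeta(z))=(z,\sigma(z))$. Since $z\circ\psi$ has no critical point over the chart, the continuation can stop inside $D$ only if $\zeta(z)\to\infty$. Let $\Theta$ be the set of directions in which this happens, and let $r_0>0$ be the radius of a disc around $z_0$ whose closure lies in $S$.

For large $\tau$, the curve $\{|\zeta|=\tau\}\subset S$ meets every ray with direction in $\Theta$, at distance at least $r_0$ from $z_0$. So its length $\ell(\tau)$ is at least $r_0|\Theta|$. On the other hand, the Cauchy--Schwarz inequality gives
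\[
\int_0^\infty\frac{\ell(\tau)^2}{2\pi\tau}\,d\tau\le\int_{\zeta(S)}\Big|\frac{dz}{d\zeta}\Big|^2=\mathrm{Area}(S)<\infty.
\]
Hence $|\Theta|=0$, and $S$ is dense in $D$. On $S$, the function $\sigma$ is holomorphic, solves the equation, and has its graph in $\Lambda$. These properties extend to $D$ by continuity.
\end{proof}

\section{Holomorphy along stable and unstable manifolds}\label{S:leaves}

The goal of this section is the following proposition.

\begin{proposition}\label{P:leaves}
Let $h\colon X\to Y$ be a smooth conjugacy, and suppose that $X$ is not a torus. After replacing $Y$ by $\overline Y$ if necessary, $Dh_p$ is $\CC$-linear and $h$ is holomorphic on both $W^u$ and $W^s$.
\end{proposition}

\begin{proof}
Let $\pi\colon\PP(TX)\to X$ be the bundle of complex tangent lines, and let $\hat f$ be the lift of $f$. Let $\widehat W^u,\widehat W^s$ be the tangent lifts of $W^u,W^s$, and let $\cL^u,\cL^s$ be their closures. By Lemma \ref{L:saddle}, $\pi(\cL^u)=J^-$ and $\pi(\cL^s)=J^+$. We carry out Steps 1--4 for $\cL^u$; the case of $\cL^s$ is symmetric.
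\medskip

\textsl{Step 1: Two invariants.}
The image $h(W^u)$ is the unstable manifold of the saddle $h(p)$, so it is a complex curve. Hence $\cL^u$ lies in the closed invariant set
\[
\Sigma:=\{(x,\ell)\in\PP(TX):Dh_x(\ell)\text{ is a complex line}\}.
\]
At a point of $\Sigma$, the derivative of $h$ induces real-linear isomorphisms on $\ell$ and on $T_xX/\ell$. In complex bases they read $v\mapsto a_1v+b_1\bar v$ and $v\mapsto a_2v+b_2\bar v$. The ratios $k_i=|b_i/a_i|\in[0,\infty]$ are continuous on $\Sigma$, and they are $\hat f$-invariant because $f$ and $g$ are holomorphic. Backward orbits in $\widehat W^u$ converge to $(p,T_pW^u)$. So $k_1$ and $k_2$ are constant on $\cL^u$.

The map $Dh_p$ respects the stable and unstable splittings. Thus it is $\CC$-linear exactly when $k_1=k_2=0$, and in that case $h$ is holomorphic on $W^u$ and, by symmetry, on $W^s$. The case $k_1=k_2=\infty$ reduces to this one by passing to $\overline Y$. From now on we suppose that neither case occurs, and we show that $X$ is a torus. Since $(a_i,b_i)\neq(0,0)$, our assumption means that
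\begin{equation}\label{E:nondeg}
(a_1b_2,\ a_2b_1)\neq(0,0)\quad\text{at every point of }\cL^u.
\end{equation}

\textsl{Step 2: The set $\cL^u$ is a lamination.}
Near a point $(x,\ell)\in\cL^u$, use coordinates $(z,w,t)$ centered at this point, where $t$ stands for the line spanned by $v_t=(1,t)$. Choose coordinates on $Y$ in which $Dh_x(\ell)$ is the first axis. Write $Dh=\partial h+\bar\partial h$ for the decomposition into linear and antilinear parts. Then $\Sigma$ is the zero set of the smooth function
\[
q(z,w,t):=\det\big(\partial h(v_t),\bar\partial h(v_t)\big),\qquad q(0,0,t)=a_1b_2\bar t-a_2b_1t+O(|t|^2).
\]
By \eqref{E:nondeg}, after replacing $q$ by $\bar q$ if necessary, we have $q_t\neq0$ near the origin. Every branch of $\widehat W^u$ in the chart has the form $(z,\sigma(z),\sigma'(z))$ with $\sigma$ holomorphic. Applying $\partial/\partial z$ to the identity $q(z,\sigma,\sigma')=0$, we see that it satisfies
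\[
dw=t\,dz,\qquad dt=-\frac{q_z+tq_w}{q_t}\,dz.
\]

Lemma \ref{L:plaque} now shows that $\cL^u$ is a compact lamination by Riemann surfaces, with plaques of uniform size, tangent locally to smooth line fields. Its tangent field is the continuous extension of that of $\widehat W^u$, so $\hat f$ permutes the leaves. Each leaf is the tangent lift of an immersed curve in $X$. We give the leaves the metric induced from $X$, which is complete.

The curve $\widehat W^u\cong\CC$ is an open subset of a leaf. That leaf is therefore either $\widehat W^u$ itself or a sphere. A sphere would project to a periodic curve through $p$. So $\widehat W^u$ is a whole leaf, and it is dense. By Lemma \ref{L:saddle} and continuity, $T^-$ vanishes on every leaf.
\medskip

\textsl{Step 3: Every leaf has positive $T^+$-mass.}
Suppose not. The union of the leaves on which $T^+$ vanishes is compact. By \eqref{E:rho}, on each such leaf the function $\varrho\circ\pi$ is either strictly subharmonic or identically $-\infty$. Considering a point where its maximum over the union is attained, we find a leaf $L$ that projects into a component $C_1$ of $C$. Being complete, $L$ is the normalization of $C_1$. By (F3), $L$ is a sphere or a torus, and the normal bundle $N$ of the immersion $L\to X$ has degree $\deg N\le C_1^2<0$.

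Take points of $\widehat W^u$ converging to a point $\hat x\in L$, and let $\delta_j>0$ be their distances to the plaque of $\hat x$. By Gronwall's inequality, their plaques can be continued along any path of length $R$ in $L$, for large $j$, and they stay within $C'e^{C'R}\delta_j$ of $L$ for some constant $C'$. In a chart, write these plaques as $(z,\sigma_j,\sigma_j')$ and that of $L$ as $(z,\sigma,\sigma')$. A subsequence of $(\sigma_j-\sigma)/\delta_j$ converges to a holomorphic section $s$ of the pullback of $N$ to the universal cover of $L$. Its $1$-jet at $\hat x$ is nonzero, and $|s|\le C'e^{C'R}$ at distance $R$ from $\hat x$.

If $L$ is a sphere, this contradicts $\deg N<0$. If $L$ is a torus, give $N$ a metric of constant negative curvature. Then $\Delta\log|s|\ge c>0$ on $\CC$, so the means of $\log|s|$ over circles grow quadratically. This is again a contradiction.

By compactness, there are $R_0,c_0>0$ such that every leafwise ball of radius $R_0$ has $T^+$-mass at least $c_0$.
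\medskip

\textsl{Step 4: The leaves are uniformly expanded.}
Let $\hat x=(x,\ell)\in\cL^u$. We claim that $\|Df^{-n}|_\ell\|\to0$. Otherwise, these norms are bounded below along a subsequence. Let $\phi\colon\Delta\to L$ be the universal covering of the leaf of $\hat x$, where $\Delta$ is $\DD$, $\CC$ or $\PP^1$ and $\phi(0)=\hat x$. Each $\phi_n=\hat f^{-n}\circ\phi$ is the universal covering of a leaf, and its inverse branches on plaques are univalent.

There is a compact set $K\subseteq\Delta$ such that, along the subsequence, $\phi_n(K)$ contains the leafwise ball of radius $R_0$ around $\phi_n(0)$. To see this, continue the inverse of $\phi_n$ from $\phi_n(0)$ along a path of length at most $R_0$, which uses a bounded number of plaques. If $\Delta=\DD$, the Schwarz--Pick lemma bounds the hyperbolic distance travelled. If $\Delta=\CC$, the initial derivative of the inverse is bounded, and Koebe's distortion theorem bounds the Euclidean distance travelled. If $\Delta=\PP^1$, take $K=\Delta$. It follows that
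\[
c_0\le\int_K(\pi\circ\phi_n)^*T^+=\lambda^{-n}\int_K(\pi\circ\phi)^*T^+\longrightarrow0,
\]
a contradiction. This proves the claim. Since $\cL^u$ is compact and invariant, the convergence is uniform and exponential.
\medskip

\textsl{Step 5: The map $f$ is Anosov.}
By Step 4, any disc in a leaf of $\cL^u$ has a forward image containing a leafwise ball of radius $R_0$. So the disc has positive $T^+$-mass, and $J^-\subseteq J^+$. By symmetry, $J^+=J^-=J$.

Over each $x\in J$ there is thus a line $\ell^u\in\cL^u$, which is uniformly expanded, and a line $\ell^s\in\cL^s$, which is uniformly contracted. They are distinct. The line $\ell^s$ is unique, since two contracted lines would span $T_xX$, and likewise $\ell^u$ is unique. So both depend continuously on $x$, and $J$ is a hyperbolic set containing the projected plaques of $\cL^u$ and $\cL^s$. The stable plaques through the points of an unstable plaque cover a neighborhood of its center. Hence $J$ is open, so $J=X$ and $f$ is Anosov. By Ghys's theorem \cite[Theorem A]{Gh}, a compact complex surface with a holomorphic Anosov diffeomorphism is a torus.
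\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:proofA}

\subsection{The complement of the Julia set}

Put $\cF=X\setminus J$ and $\cF^*=\cF\setminus C$. Let $d_\cF$ be the Kobayashi pseudodistance of $\cF$, taken to be infinite between different components. It is $f$-invariant.

By \eqref{E:rho}, the functions $\max(\varrho,-M)$ are bounded and plurisubharmonic on $\cF$. Near any given $x\in\cF^*$, they are smooth and strictly plurisubharmonic once $M$ is large. By Sibony's criterion \cite{Si}, the infinitesimal Kobayashi metric of $\cF$ is bounded below near $x$. Thus
\begin{equation}\label{E:hyp}
x\in\cF^*\ \text{ and }\ d_\cF(x,x_j)\to0\quad\Longrightarrow\quad x_j\to x.
\end{equation}

\begin{lemma}\label{L:orbit}
If $x\in\cF^*$ lies in no rotation domain, then its forward orbit accumulates only on $J$.
\end{lemma}

\begin{proof}
Suppose that $f^{n_j}(x)\to y\in\cF$ with $n_j\to\infty$. Then $d_\cF(x,f^{-n_j}(y))\to0$. By \eqref{E:hyp} and the invariance of $C$, we have $y\in\cF^*$. So the component $U$ of $\cF^*$ containing $x$ is periodic, with least period $m$, say. It is Kobayashi hyperbolic, so $\Aut(U)$ is a Lie group acting properly on $U$ \cite{Ko}. The closure of the group generated by $f^m|_U$ is either compact or infinite and discrete. The second case is ruled out because the orbit of $x$ has an accumulation point in $\cF^*$. So $U$ is a rotation domain.
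\end{proof}

\begin{proposition}\label{P:fix}
If $k\in\cZ^\infty(f)$ fixes $J$ pointwise, then $k$ is the identity outside the closure of the union of the rotation domains.
\end{proposition}

\begin{proof}
Since $\cF^*$ is dense in $\cF$, it suffices to show that $k(x)=x$ whenever $x\in\cF^*$ lies in no rotation domain. By Lemma \ref{L:orbit}, some sequence $x_j=f^{n_j}(x)$ converges to a point $y\in J$. We have $d_\cF(x,k(x))=d_\cF(x_j,k(x_j))$, so by \eqref{E:hyp} it is enough to prove that the right side tends to $0$.

Work in a chart at $y$, and put $\cN=Dk-I$. Let $y_j\in J$ be a point nearest to $x_j$, and let $\epsilon_j=|x_j-y_j|$. Since $k(y_j)=y_j$,
\begin{equation}\label{E:displace}
k(x_j)-x_j=\cN_y(x_j-y_j)+o(\epsilon_j).
\end{equation}
The ball of radius $\epsilon_j$ around $x_j$ lies in $\cF$. So we are done if $\cN_y=0$.

Suppose that $\cN_yv\neq0$ for some vector $v$. The map $k$ fixes $W^u$ and $W^s$ pointwise, so $Dk_p=I$. At a point of $W^u$, consider the map induced by $Dk$ on the normal line to $W^u$. It is conjugate, by multiplications by complex scalars, to the corresponding maps along the backward orbit, and these tend to the identity. So it is the identity, which means that $\cN$ takes values in $TW^u$ along $W^u$. The same holds for $W^s$.

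Near $y$, both curves are therefore tangent to the smooth complex line field $E=\CC\cdot\cN v$, and by continuity the image of $\cN_y$ lies in $E_y$. Choose the coordinates $(z,w)$ so that $E_y$ is the $z$-axis. By Lemmas \ref{L:saddle} and \ref{L:plaque}, every point of $J$ near $y$ lies on a graph over a disc of fixed size that is contained in $J$ and tangent to $E$. The slopes of these graphs tend to zero at $y$.

Fix $R>0$. For large $j$, the bidisc centered at $x_j$ with radii $R\epsilon_j$ in $z$ and $\epsilon_j/2$ in $w$ is disjoint from $J$. Indeed, the graph through a point of $J$ in this bidisc would pass within $\epsilon_j/2+o(\epsilon_j)$ of $x_j$. By \eqref{E:displace}, the two coordinates of $k(x_j)-x_j$ are $O(\epsilon_j)$ and $o(\epsilon_j)$. So $\limsup d_\cF(x_j,k(x_j))=O(1/R)$, and $R$ is arbitrary.
\end{proof}

\subsection{The two cases}

\begin{proof}[Proof of Theorem \ref{T:A} when there is no rotation domain]
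If $X$ is a torus, then $f$ is Anosov, and its centralizer is discrete by expansiveness. Otherwise, let $h\in\cZ^\infty(f)$ be $C^1$-close to the identity. Since $p$ is an isolated fixed point of an iterate, $h(p)=p$. As $Dh_p$ is close to $I$, Proposition \ref{P:leaves} shows that $h$ restricts to holomorphic bijections of $W^u$ and $W^s$. In the parameters $\psi^u,\psi^s$, these are multiplications by numbers close to $1$.

Let $\psi^u(\zeta)=\psi^s(\zeta')$ be a transverse homoclinic point. The pair $(\zeta,\zeta')$ is an isolated solution of this equation, and $h$ carries it to a nearby solution. So both numbers equal $1$. By Lemma \ref{L:saddle}, $h$ fixes $J$ pointwise, and by Proposition \ref{P:fix}, $h=\id$. Thus $\cZ^\infty(f)$ is discrete.
\end{proof}

For the other case we use \cite[Proposition 3.1]{DWWX2}. It states that if a diffeomorphism $f$ of a closed connected manifold preserves a smooth function $\Psi$ and a smooth vector field $V$, and if $d\Psi$ and $V$ are both nonzero at some point, then $C_c^\infty((0,1),\RR)$ admits a continuous injective homomorphism into $\cZ^\infty(f)$.

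\begin{proof}[Proof of Theorem \ref{T:A} when there is a rotation domain]
Let $U$ be a rotation domain of period $m$, and let $K\le\Aut(U)$ be the closure of the group generated by $f^m$. It is a compact abelian Lie group by the Bochner--Montgomery theorem, and it is infinite because $f$ has infinite order. So its Lie algebra contains a nonzero $K$-invariant real-analytic vector field $V_0$ on $U$.

Since $f$ has positive entropy, $U\neq X$, so $U$ is not compact. Averaging a bump function over $K$ gives a nonconstant $K$-invariant function $\Psi\in C_c^\infty(U)$. Put $V=\Psi V_0$. The zero set of $V_0$ has no interior, so $d\Psi$ and $V$ are both nonzero at some point. Transport $\Psi$ and $V$ by $f$ to the disjoint sets $f(U),\dots,f^{m-1}(U)$, and extend them by zero. The quoted proposition gives the required homomorphism. Its domain contains copies of $\RR^n$ for all $n$, so $\cZ^\infty(f)$ is not a finite-dimensional Lie group.
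\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:proofB}

In this section, $X$ and $Y$ are projective. By Proposition \ref{P:leaves}, we may assume that $h$ is holomorphic on $W^u$ and $W^s$. Put
\[
\Gamma=(\id,h)\colon X\to X\times Y,
\]
and fix a very ample line bundle $\mathsf L$ on $X\times Y$ with a smooth positively curved metric. Constants $C_1,C_2,\dots$ never depend on the integer $m$ introduced below.

\subsection{A grid of discs and the Zariski closure of the graph}

Write $\DD_r=\{|z|<r\}$. In (F4), choose a leaf of $S^-$ and a leaf of $S^+$ that meet, take them as the coordinate axes, and keep only the nearby leaves. After rescaling, we obtain a bidisc $\DD_1^2$ with coordinates $(z,w)$, compact families $\cA,\cB$ of holomorphic functions $\DD_1\to\DD_{1/100}$, probability measures $\alpha,\beta$ with supports $\cA,\cB$, and $c>0$, such that
\begin{equation}\label{E:grid}
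T^-\ge c\int[H_a]\,d\alpha(a),\qquad T^+\ge c\int[V_b]\,d\beta(b).
\end{equation}
Here $H_a=\{w=a(z)\}$ and $V_b=\{z=b(w)\}$. We take the bidisc so small that $\mathsf L$ is trivial near its image under $\Gamma$.

The discs $H_a$ and $V_b$ lie in $J$ and meet at a single point $x_{ab}\in\DD_{1/100}^2$. Let $\nu$ be the image of $\alpha\times\beta$ under $(a,b)\mapsto x_{ab}$. By \eqref{E:grid}, $c^2\nu\le\mu$.

For fixed $a$, let $\beta_a$ be the distribution of the $z$-coordinate of $x_{ab}$. Then $c\beta_a$ is dominated by the restriction of $T^+$ to $H_a$. As the potentials are H\"older, there is $\gamma>0$ such that
\begin{equation}\label{E:frostman}
\beta_a(\text{any disc of radius }r)\le C_1r^\gamma\qquad\text{for all }a\in\cA.
\end{equation}
The same holds with the roles of $a$ and $b$ exchanged.

The Hermitian form $v\mapsto\|\bar\partial h(v)\|^2$ defines a semipositive $(1,1)$-form $\theta$ that vanishes on $W^u$. By Lemma \ref{L:saddle}, applied to $-\theta$, we have $\theta\wedge T^-=0$. By \eqref{E:grid} and continuity, $h$ is holomorphic on every $H_a$. Likewise it is holomorphic on every $V_b$.

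Let $Z\subseteq X\times Y$ be an irreducible subvariety of least dimension among those with positive $\Gamma_*\mu$-mass. Its proper subvarieties have mass zero. So distinct images of $Z$ under iterates of $f\times g$ meet in null sets, and $Z$ is periodic. Since $\Gamma_*\mu$ is mixing, $Z$ is invariant and has full mass. We claim that
\begin{equation}\label{E:JinZ}
\Gamma(J)\subseteq Z.
\end{equation}
Indeed, every $x_{ab}$ lies in $\supp(\mu)$, so $\Gamma(x_{ab})\in Z$. For fixed $a$, these points form an uncountable subset of the holomorphic disc $\Gamma(H_a)$, so $\Gamma(H_a)\subseteq Z$. Since $T^+$ is nonzero on $H_a$, (F2) shows that the closure of the forward orbit of $H_a$ contains $J^-$. The argument for $J^+$ is symmetric.

\begin{proposition}\label{P:dim}
The variety $Z$ has dimension at most two.
\end{proposition}

The next two subsections prove this. Let $\mathsf V_m$ be the space of restrictions to $Z$ of global sections of $\mathsf L^m$, and let $N=\dim\mathsf V_m$. For large $m$, the number $N$ is comparable to $m^{\dim Z}$. We regard elements of $\mathsf V_m$ as functions on $J\cap\DD_1^2$, by composing with $\Gamma$ and using the trivialization of $\mathsf L$. They are holomorphic on all the discs $H_a$ and $V_b$.

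\subsection{An oscillation estimate}

Given any basis $s_1,\dots,s_N$ of $\mathsf V_m$, put
\[
u:=\frac1{2m}\log\sum_{i=1}^N|s_i|^2,\qquad M_a:=\max_{H_a\cap\{|z|\le1/2\}}u,\qquad M_b:=\max_{V_b\cap\{|w|\le1/2\}}u.
\]
The $s_i$ have no common zero on $Z$. So $u$ is smooth and subharmonic on each $H_a$ and each $V_b$.

\begin{lemma}\label{L:osc}
There is $K\ge1$, independent of $m$ and of the basis, such that for some $t\in\RR$
\[
\alpha\{M_a>t\}\le\tfrac1{10},\qquad\beta\{M_b>t\}\le\tfrac1{10},\qquad\nu\{u\le t-2K\}\le\tfrac1{10}.
\]
\end{lemma}

\begin{proof}
\textsl{Step 1: Energy between two levels.}
Extend the $s_i$ to sections on $X\times Y$, and let $U=\frac1{2m}\log\sum\|s_i\|^2\circ\Gamma$, where $\|\cdot\|$ is the metric of $\mathsf L^m$. By \eqref{E:JinZ}, $U$ is smooth near $J$. On the bidisc, $u-U$ is a fixed smooth function.

Since $\Gamma$ is Lipschitz and is holomorphic on $W^u$, the form $dd^cU+C_2\kappa$ is nonnegative on $W^u$. By Lemma \ref{L:saddle}, $dd^cU\wedge T^-\ge-C_2\kappa\wedge T^-$. The signed measure on the left has total mass zero because $T^-$ is closed. So its total variation is at most a constant $C_3$. For a bounded smooth nondecreasing function $\chi$, integration by parts gives
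\[
\int\chi'(U)\,dU\wedge d^cU\wedge T^-=-\int\chi(U)\,dd^cU\wedge T^-\le C_3\sup|\chi|.
\]
Take $\chi'=1$ on an interval of length $\Lambda$, with $|\chi|\le\Lambda$. Write $u_a(z)=u(z,a(z))$. By \eqref{E:grid}, for all $t\in\RR$ and $K\ge1$,
\begin{equation}\label{E:energy}
\int\Big(\int_{\DD_{3/4}\cap\{t-K\le u_a\le t\}}|\nabla u_a|^2\Big)\,d\alpha(a)\le C_4K.
\end{equation}

\textsl{Step 2: The function $u$ rarely falls far below its maximum on a disc.}
Suppose that $M_a\ge t$, and put $v_a=\min(\max(t-u_a,0),K)$. By the maximum principle, $v_a$ vanishes somewhere on every circle $|z|=r$ with $1/2<r<3/4$. Wirtinger's inequality on these circles and the Poincar\'e inequality on $\DD_{3/4}$ give $\|v_a\|_{H^1}\le C_5\|\nabla v_a\|_{L^2}$. By \eqref{E:frostman}, the measures $\beta_a$ have uniformly bounded logarithmic energy, so they are uniformly bounded functionals on $H^1(\DD_{3/4})$. Hence
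\[
K\,\beta\{b:u(x_{ab})\le t-K\}\le\int v_a\,d\beta_a\le C_6\|\nabla v_a\|_{L^2}.
\]
Integrating in $a$, and using \eqref{E:energy} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{E:rare}
(\alpha\times\beta)\{M_a\ge t,\ u(x_{ab})\le t-K\}\le C_7K^{-1/2}=:\epsilon
\end{equation}
for every $t$. The same bound holds with $M_b$ in place of $M_a$. Fix $K$ so that $\epsilon\le1/110$.
\medskip

\textsl{Step 3: Choice of the level.}
Let $t$ be the least number satisfying the first two inequalities of the lemma. Then one of $\alpha\{M_a\ge t\}$ and $\beta\{M_b\ge t\}$ is at least $1/10$. By symmetry, suppose it is the first. If $M_b<t-K$, then $u(x_{ab})<t-K$ for all $a$. So \eqref{E:rare} gives $\beta\{M_b<t-K\}\le10\epsilon$. Applying \eqref{E:rare} to the discs $V_b$ at the level $t-K$, we conclude that $\nu\{u\le t-2K\}\le11\epsilon\le1/10$.
\end{proof}

\subsection{Counting sections}

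\begin{proof}[Proof of Proposition \ref{P:dim}]
\textsl{Step 1: A balanced basis.}
There is a basis of $\mathsf V_m$ such that, with $S=\sum|s_i|^2$,
\begin{equation}\label{E:balanced}
\int\frac{s_i\overline{s_j}}{S}\,d\nu=\frac{\delta_{ij}}N.
\end{equation}
We recall the argument (compare \cite{BLY,Don}). Start from any basis and let $v=(s_1,\dots,s_N)$. Since $c^2\nu\le\mu$ and proper subvarieties of $Z$ are null, no nonzero element of $\mathsf V_m$ vanishes on a set of positive $\nu$-measure. By compactness, there is $\delta\in(0,1)$ with $\nu\{|\langle v,e\rangle|<\delta|v|\}\le1/(2N)$ for all unit vectors $e\in\CC^N$. If $P\in\SL(N,\CC)$ has norm $e^\tau$, then its least singular value is at least $e^{-(N-1)\tau}$, and so
\[
\int\log\frac{|Pv|}{|v|}\,d\nu\ge\Big(1-\frac1{2N}\Big)\tau+\log\delta-\frac{N-1}{2N}\tau=\frac\tau2+\log\delta.
\]
Hence the integral attains a minimum on $\SL(N,\CC)$. The equation for a critical point is \eqref{E:balanced} for the basis $Pv$.

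Declare this basis orthonormal. Neither $S$ nor \eqref{E:balanced} changes under a unitary change of basis, and $|s|^2\le S=e^{2mu}$ for every unit vector $s\in\mathsf V_m$. Let $K$ and $t$ be given by Lemma \ref{L:osc}. For large $m$, put
\[
n=\lceil(2K+1)m\rceil,\qquad n'=n\lceil\log n\rceil^2.
\]

\textsl{Step 2: Interpolation nodes.}
Choose $b_1,\dots,b_n$ independently at random, according to $\beta$ conditioned on $\{M_b\le t\}$. Call $a$ \textsl{good} if the $z$-coordinates $z_1,\dots,z_n$ of the points $x_{ab_1},\dots,x_{ab_n}$ are pairwise at distance at least $n^{-3/\gamma}$. By \eqref{E:frostman}, a given $a$ fails to be good with probability $O(1/n)$. So we can fix $b_1,\dots,b_n$ such that the good $a$ have $\alpha$-measure at least $9/10$. The set
\[
E:=\{(a,b):a\text{ is good},\ M_a\le t,\ u(x_{ab})>t-2K\}
\]
then has $(\alpha\times\beta)$-measure at least $7/10$.
\medskip

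\textsl{Step 3: Most sections are small on $E$.}
Let $\mathsf V'\subseteq\mathsf V_m$ consist of the sections whose restriction to each $V_{b_j}$ vanishes to order at least $n'$ at $w=0$. Its codimension is at most $nn'$.

Let $s\in\mathsf V'$ be a unit vector, and put $\varphi=e^{-mt}s$. On $V_{b_j}$ we have $|\varphi|\le1$ for $|w|\le1/2$. So the Schwarz lemma gives $|\varphi(x_{ab_j})|\le50^{-n'}$ for all $a$.

Now let $(a,b)\in E$, and regard $\varphi|_{H_a}$ as a function of $z$. It is bounded by $1$ for $|z|\le1/2$. Let $Q$ be its Lagrange interpolation polynomial at $z_1,\dots,z_n$. For $|z|\le1/100$, Hermite's remainder formula on the circle of radius $1/2$, and the separation of the nodes, give
\[
|\varphi(z)-Q(z)|\le2\Big(\frac2{49}\Big)^n,\qquad|Q(z)|\le n\cdot n^{3n/\gamma}\cdot50^{-n'}.
\]
For large $m$, it follows that $|\varphi(x_{ab})|\le e^{-n}$. Therefore
\begin{equation}\label{E:small}
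\frac{|s|^2}S(x_{ab})=|\varphi(x_{ab})|^2e^{-2m(u(x_{ab})-t)}\le e^{-2n+4Km}\le e^{-2m}.
\end{equation}

\textsl{Step 4: Conclusion.}
Choose the orthonormal basis so that all but at most $nn'$ of its elements lie in $\mathsf V'$. Use \eqref{E:small} for those that do, and \eqref{E:balanced} for the others. This gives
\[
\frac7{10}\le\int_E\sum_{i=1}^N\frac{|s_i|^2}S(x_{ab})\,d\alpha\,d\beta\le\frac{nn'}N+Ne^{-2m}.
\]
Since $N=O(m^4)$, the last term tends to zero. So $N\le2nn'=O(m^2\log^2m)$, and $\dim Z\le2$.
\end{proof}

\subsection{From a correspondence to an isomorphism}

\begin{proof}[Proof of Theorem \ref{T:B}]
The measures $\mu$ and $h_*\mu$ are ergodic and have positive entropy, so neither is carried by a curve. By Proposition \ref{P:dim}, $Z$ is therefore a surface that dominates both $X$ and $Y$. Let $\widetilde Z$ be the minimal resolution of its normalization. The map $f\times g$ lifts to an automorphism $F$ of $\widetilde Z$. Let $\pi_1\colon\widetilde Z\to X$ and $\pi_2\colon\widetilde Z\to Y$ be the projections, and let $d_1,d_2$ be their degrees.

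The currents $\pi_1^*T^\pm$ are positive and closed, and $F^*$ multiplies them by $\lambda^{\pm1}$. By (F1), they are the Green currents of $F$, up to constant factors. So the measure
\[
\widetilde\mu=d_1^{-1}\,\pi_1^*T^+\wedge\pi_1^*T^-
\]
is ergodic. It projects to $\mu$, and its conditional measures are uniform on the $d_1$ points of a general fiber of $\pi_1$. The measure $\Gamma_*\mu$ gives no mass to curves, so it lifts to an $F$-invariant probability measure on $\widetilde Z$. This lift is at most $d_1\widetilde\mu$, and by ergodicity it equals $\widetilde\mu$. Since $\pi_1$ is injective on the graph of $h$, we get $d_1=1$.

The same description of $\widetilde\mu$ holds with $\pi_2$ and the Green currents of $g$. Since $\pi_2$ is also injective on the graph of $h$, we get $d_2=1$. Thus $\Phi=\pi_2\circ\pi_1^{-1}$ is a birational conjugacy with graph $Z$. By \eqref{E:JinZ}, it agrees with $h$ on $J$ wherever it is defined.

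Suppose now that $f$ is minimal. If $\pi_2$ is not an isomorphism, it contracts a $(-1)$-curve $E$, which is periodic under $F$. By minimality of the resolution, $\pi_1$ does not contract $E$. So $\pi_1(E)$ is a periodic curve with self-intersection at least $-1$, with equality only if it is a $(-1)$-curve. This contradicts (F3) or the minimality of $f$. Hence $\pi_2$ is an isomorphism and $\Phi^{-1}$ is a birational morphism. Since $X$ and $Y$ are diffeomorphic, they have the same second Betti number, and so $\Phi$ is an isomorphism. The last assertion is Proposition \ref{P:fix} applied to $\Phi^{-1}\circ h$.
\end{proof}

\section{Proof of Theorem \ref{T:C} and the corollaries}\label{S:proofC}

We first note that if $f$ preserves a smooth volume, then
\begin{equation}\label{E:vol}
f\text{ has no rotation domain}\quad\Longrightarrow\quad J=X.
\end{equation}
Indeed, if $\cF\neq\emptyset$, then $\cF^*$ contains a recurrent point, which lies in a rotation domain by Lemma \ref{L:orbit}.

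\begin{proof}[Proof of Theorem \ref{T:C}]
Since $f$ is minimal and $X$ is not a torus, $X$ is rational, Enriques or K3. In the first two cases $b_2^+(Y)=b_2^+(X)=1$, so both surfaces are projective. Then Theorem \ref{T:B} shows that $h$ is holomorphic or anti-holomorphic.

Suppose that $X$ is a K3 surface. Then $Y$ is simply connected, with even intersection form of rank $22$, so it is a K3 surface by the classification recalled in the introduction. By Proposition \ref{P:leaves}, we may assume that $Dh_p$ is $\CC$-linear.

By \eqref{E:vol} and Lemma \ref{L:saddle}, $W^u\cup W^s$ is dense in $X$. Hence
\begin{equation}\label{E:eigen}
\text{a continuous function }\varphi\text{ with }\varphi\circ f=\zeta\varphi,\ |\zeta|=1,\text{ is constant}.
\end{equation}
Indeed, either $\varphi(p)=0$ or $\zeta=1$. In both cases, following orbits to $p$ shows that $\varphi=\varphi(p)$ on $W^u\cup W^s$.

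Let $\Omega_X,\Omega_Y$ be nonzero holomorphic $2$-forms. The maps $f$ and $g$ multiply them by constants $\delta_f,\delta_g$ of modulus one. Decompose by type:
\[
h^*\Omega_Y=c_1\Omega_X+\xi+c_2\overline{\Omega_X},
\]
where $\xi$ is a $(1,1)$-form. Each of the three terms is multiplied by $\delta_g$ under $f^*$. By \eqref{E:eigen}, the functions $c_1$, $c_2$ and $(\xi\wedge\bar\xi)/(\Omega_X\wedge\overline{\Omega_X})$ are constant. The last two vanish at $p$. So $c_2=0$, the form $\xi$ is closed, and $\xi\wedge\bar\xi=0$.

The class $[\xi]$ is orthogonal to $\eta^\pm$, because $f^*[\xi]=\delta_g[\xi]$ with $|\delta_g|=1$. By (F1) and $[\xi]\cdot[\bar\xi]=0$, it is zero. Write $\xi=dd^c\varphi$, where $\varphi$ is smooth and has mean zero for the invariant volume. By uniqueness, $\varphi\circ f=\delta_g\varphi$. So $\varphi$ is constant and $\xi=0$. Thus $h^*\Omega_Y=c_1\Omega_X$. On each surface, $T^{0,1}$ is the kernel of the holomorphic $2$-form, so $h$ is holomorphic.

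It remains to see that $\langle f\rangle$ has finite index in the holomorphic centralizer, which has index at most two in $\cZ^\pm(f)$. For projective $X$, this is the theorem of \cite{BC}. For a K3 surface, $\Aut(X)$ acts faithfully on $H^2(X,\ZZ)$. The centralizer preserves the rays $\RR_+\eta^\pm$, and it acts through a compact group on their orthogonal complement in $H^2(X,\RR)$. So it is a discrete subgroup of the product of $\RR$ and a compact group, in which $\langle f\rangle$ is cocompact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:K3}]
Rotation domains lie in the Fatou set. Conversely, the Fatou set is disjoint from $W^u\cup W^s$ by the inclination lemma, and hence from $J$. K3 and Enriques surfaces carry an invariant smooth volume. So by \eqref{E:vol}, condition (1) is equivalent to the absence of rotation domains. It then implies (2), (3) and (4), by Theorems \ref{T:A} and \ref{T:C}. If it fails, Theorem \ref{T:A} shows that (2), (3) and (4) all fail. Finally, in the presence of a rotation domain we constructed a nonconstant invariant smooth function, so $f$ is not topologically transitive.
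\end{proof}

\begin{proof}[Proof of Corollary \ref{C:proj}]
Theorem \ref{T:B} attaches to each $h\in\cZ^\infty(f)$ a birational or anti-birational map $\Phi_h$ commuting with $f$. It is unique. Indeed, $J$ is Zariski dense, and a holomorphic and an anti-holomorphic map cannot both agree with the diffeomorphism $h$ on a disc of $W^u$. Moreover $h(J)=J$, because $h(W^u)$ and $h(W^s)$ are the unstable and stable manifolds of the saddle $h(p)$, and we may choose $p$ outside $C\cup h^{-1}(C)$, which has $\mu$-measure zero.

Thus $h\mapsto\Phi_h$ is a homomorphism with kernel $\cZ_J(f)$. By \cite{BC}, $\langle f\rangle$ has finite index in its image. The statement about supports is Proposition \ref{P:fix}.
\end{proof}

\end{document}
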